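\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qbp}{\Qb_{\geq0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the multiplicity bound\\ for the clamped round plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangoubi and Rosenblatt proved that three cross-product Bessel functions,
of distinct non-negative rational orders differing by integers, never share
a positive root. Hence an eigenfunction of the clamped ball is a sum of at
most two separated ones, and multiplicities in the disk do not exceed four.
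We give a short proof of their theorem. A field embedding moves a
hypothetical common root into the interval $(0,1)$, where a comparison of
real parts rules it out. No recursion for the cross products and no
elimination are needed. The only input from transcendence theory is Siegel's
classical theorem on $J_m'/J_m$.
\end{abstract}

\section{Introduction and background}

\subsection{The clamped round plate}
Let $B\subset\Rb^d$, $d\geq2$, be the unit ball. The vibrations of a plate
clamped along $\partial B$ are described by the eigenvalue problem
\[
\text{(VP)}\qquad \Delta^2u=\lambda u\ \text{ in } B,\qquad
u=\partial_nu=0\ \text{ on }\partial B .
\]
It is solved by separation of variables \cite[ch.~V\S6]{CH} in terms of the
Bessel functions $J_m$, the modified Bessel functions $I_m$, and their cross
products
\[
W_m:=I_m'J_m-I_mJ_m' .
\]
Namely, for $x_0>0$ the solutions of (VP) with $\lambda=x_0^4$ are spanned
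by the \emph{separated} eigenfunctions
\begin{equation}\label{eqn:basis}
r^{1-d/2}\bigl(I_m(x_0)J_m(x_0r)-J_m(x_0)I_m(x_0r)\bigr)Y(\phi),
\qquad m=l+\tfrac d2-1,
\end{equation}
where $l$ runs over the non-negative integers for which $W_m(x_0)=0$, and $Y$
runs over the spherical harmonics of degree~$l$. Bounding multiplicities thus
comes down to bounding the number of functions $W_m$ that vanish at one point.

\subsection{Common roots of the cross products}
For the round membrane the role of $W_m$ is played by $J_m$. There a common
root of two functions would be algebraic, which Siegel~\cite{Siegel} showed
to be impossible (see \cite[\S15.28]{Watson}). Lvovsky and
Mangoubi~\cite{LM} carried this scheme over to the plate, and excluded a
common positive root of four functions $W_m$ of distinct non-negative integer
orders. Mangoubi and Rosenblatt then reduced four to three. Our purpose is to
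give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{thm:main}
Let $m_1<m_2<m_3$ be non-negative rational numbers whose differences are
integers. Then $W_{m_1}$, $W_{m_2}$ and $W_{m_3}$ have no common positive
root. Consequently, every eigenfunction of \textup{(VP)} is a sum of at most
two separated eigenfunctions.
\end{theorem}

When $d=2$ the spherical harmonics of a given degree form a space of
dimension at most two, and one obtains

\begin{corollary}[{\cite[Corollary 1.2]{MR}}]
The eigenvalues of the clamped disk have multiplicity at most four.
\end{corollary}

It is conjectured in~\cite{MR} that every eigenfunction of (VP) is itself
separated. We do not settle this conjecture.

\subsection{Idea of proof of Theorem~\ref{thm:main}}
We look at the two sequences $I_{k+1}/I_k$ and $-J_{k+1}/J_k$, evaluated at a
point $x_0$. They meet at the index $k$ exactly when $W_k(x_0)=0$. They obey
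continued fraction recursions which differ only by a sign, and whose
coefficients are $2k/x_0$.

Suppose that they meet three times. The two outer meetings, together with
Siegel's theorem, show that $x_0$ is transcendental. A field embedding then
replaces $x_0$ by a number in $(0,1)$, preserving both the recursions and the
meetings. After this change all the coefficients exceed~$2$. It follows that
on one side of the middle meeting the two sequences have different real parts
at every index, which is a contradiction.

\subsection{Relation to earlier work}
The closest work is~\cite{MR}, whose proof is the only earlier one known to
us. There a second order recursion for $W_m$ is unrolled in both directions
by means of four families of polynomials, and a Bessel quotient is eliminated
from two quadratic equations. The transcendence of the roots of $W_m$ is
deduced from the Siegel--Shidlovskii theory for $J_m,J_m',I_m,I_m'$, with a
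separate argument when $2m$ is odd. Here these steps are replaced by
Lemmas~\ref{lem:algebraic} and~\ref{lem:separation} and by Siegel's theorem
on a single quotient. No result of \cite{LM} or~\cite{MR} is used.

Several ideas do come from~\cite{MR}: to work with quotients of consecutive
modified Bessel functions and their Riccati recursion, to get a quadratic
equation for such a quotient from two vanishing cross products, and to look
in both directions from the middle order. Our passage to a small argument
corresponds to their inspection of lowest order terms at $x=0$. Moving a
transcendental number by a field embedding is a standard device, familiar for
instance from~\cite{Tits}. So is the use of invariant regions in the theory of
continued fractions~\cite{LW}.

\section{Two sequences of Bessel quotients}
Fix $x_0>0$. From now on all Bessel functions and cross products are evaluated
at~$x_0$, and we write $c_k:=2k/x_0$. We need the classical formulas
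\cite[\S3.2, \S3.71]{Watson}
\begin{align}
I_{k-1}-I_{k+1}&=c_kI_k, & J_{k-1}+J_{k+1}&=c_kJ_k,\label{eqn:three-term}\\
I_k'&=\frac{k}{x_0}I_k+I_{k+1}, & J_k'&=\frac{k}{x_0}J_k-J_{k+1}.
\label{eqn:derivative}
\end{align}
Let $k\geq0$. Then $I_k>0$, because its power series has positive terms.
Also, $J_k$ and $J_{k+1}$ are not both zero: otherwise $J_k=J_k'=0$
by~\eqref{eqn:derivative}, which is impossible for a non-zero solution of
Bessel's equation at a regular point. So the following definition makes
sense. We compute on the Riemann sphere, with $1/0=\infty$ and $1/\infty=0$.

\begin{definition}
For $k\in\Qbp$ let
\[
a_k:=\frac{I_{k+1}}{I_k}\in(0,\infty),\qquad
b_k:=-\frac{J_{k+1}}{J_k}\in\Rb\cup\{\infty\}.
\]
\end{definition}

\begin{lemma}\label{lem:quotients}
Let $k\in\Qbp$. Then $W_k=0$ if and only if $a_k=b_k$. Moreover, if $k\geq1$,
\begin{equation}\label{eqn:rec}
a_{k-1}=\frac{1}{c_k+a_k},\qquad b_{k-1}=\frac{-1}{c_k+b_k}.
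\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eqn:derivative}, $W_k=I_{k+1}J_k+I_kJ_{k+1}$. If $J_k\neq0$, this
equals $I_kJ_k(a_k-b_k)$. If $J_k=0$, then $W_k=I_kJ_{k+1}\neq0$ and
$b_k=\infty\neq a_k$. This proves the first assertion.

Dividing~\eqref{eqn:three-term} by $I_k$ and by $J_k$ gives
$c_k+a_k=I_{k-1}/I_k$ and $c_k+b_k=J_{k-1}/J_k$, which is~\eqref{eqn:rec}.
When $J_k=0$ we have $b_k=\infty$ and $b_{k-1}=0$, so~\eqref{eqn:rec} holds in
this case too.
\end{proof}

\section{Composing the recursions}
We first show that two meetings of the sequences force an algebraic relation.

\begin{lemma}\label{lem:algebraic}
Let $m,n\in\Qbp$, where $n-m$ is an integer and $n-m\geq2$. If $a_m=b_m$ and
$a_n=b_n$, then $a_n$ is algebraic over $\Qb(x_0)$.
\end{lemma}

\begin{proof}
Put
\[
M(\eps):=\begin{pmatrix}0&\eps\\1&c_{m+1}\end{pmatrix}
\begin{pmatrix}0&\eps\\1&c_{m+2}\end{pmatrix}\cdots
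\begin{pmatrix}0&\eps\\1&c_{n}\end{pmatrix}.
\]
By~\eqref{eqn:rec}, the M\"obius transformation $M(1)$ takes $a_n$ to $a_m$,
and $M(-1)$ takes $b_n$ to $b_m$. Hence $a_n$ is a fixed point of
$T:=M(-1)^{-1}M(1)$, and so
\[
T_{21}a_n^2+(T_{22}-T_{11})a_n-T_{12}=0 .
\]
The entries of $T$ lie in $\Qb(x_0)$. It therefore suffices to check that $T$
is not a scalar matrix.

Suppose that it is. As $T$ is real and $\det T=\pm1$, we get
$M(1)=\pm M(-1)$. Now the lower right entry $D(\eps)$ of $M(\eps)$ is a
polynomial in $\eps$ with non-negative coefficients. Its expansion contains
the two terms
\[
(c_{m+1}c_{m+2}+\eps)\,c_{m+3}\cdots c_n ,
\]
where an empty product is $1$. Thus the coefficients of $\eps^0$ and $\eps^1$
are both positive. It follows that $|D(-1)|<D(1)$, a contradiction.
\end{proof}

\section{The recursions with large coefficients}
The next lemma concerns arbitrary complex solutions of recursions of the
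form~\eqref{eqn:rec}.

\begin{lemma}\label{lem:separation}
Let $m_1<m_2<m_3$ differ by integers, and let the index $k$ run over
$m_1,m_1+1,\ldots,m_3$. Suppose that $\alpha_k,\beta_k\in\Cb\cup\{\infty\}$
satisfy
\[
\alpha_{k-1}=\frac{1}{\gamma_k+\alpha_k},\qquad
\beta_{k-1}=\frac{-1}{\gamma_k+\beta_k}\qquad(m_1<k\leq m_3)
\]
with real numbers $\gamma_k>2$. If $\alpha_{m_2}=\beta_{m_2}\neq\infty$, then
$\alpha_{m_1}\neq\beta_{m_1}$ or $\alpha_{m_3}\neq\beta_{m_3}$.
\end{lemma}

\begin{proof}
Split $\Cb$ into the half-planes $H_+=\{\re z\geq-1\}$ and $H_-=\{\re z<-1\}$.
We will use that $\re z>1$ implies $0<\re(1/z)<1$.

\emph{Case 1: $\alpha_{m_2}=\beta_{m_2}\in H_+$.} If $\alpha_k,\beta_k\in H_+$
and $k>m_1$, then $\gamma_k+\alpha_k$ and $\gamma_k+\beta_k$ have real parts
greater than~$1$. Hence
\[
-1<\re\beta_{k-1}<0<\re\alpha_{k-1}.
\]
So $\alpha_{k-1}$ and $\beta_{k-1}$ are distinct and again lie in $H_+$.
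Descending from $m_2$, we find that $\alpha_{m_1}\neq\beta_{m_1}$.

\emph{Case 2: $\alpha_{m_2}=\beta_{m_2}\in H_-$.} If
$\alpha_{k-1},\beta_{k-1}\in H_-$ and $k\leq m_3$, then $1/\alpha_{k-1}$ and
$1/\beta_{k-1}$ have real parts in $(-1,0)$. Since
$\alpha_k=-\gamma_k+1/\alpha_{k-1}$ and $\beta_k=-\gamma_k-1/\beta_{k-1}$,
\[
\re\alpha_k<-\gamma_k<\re\beta_k<-1 .
\]
So $\alpha_k$ and $\beta_k$ are distinct and again lie in $H_-$. Ascending
from $m_2$, we find that $\alpha_{m_3}\neq\beta_{m_3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We recall Siegel's theorem, in the form stated for example in~\cite{LoMu}.
It covers all rational orders, including halves of odd integers.

\begin{theorem}[Siegel~\cite{Siegel}]\label{thm:siegel}
If $m\in\Qbp$ and $x>0$ is algebraic, then $J_m(x)\neq0$ and $J_m'(x)/J_m(x)$
is transcendental.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
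Suppose that $x_0>0$ is a root of $W_{m_1}$, $W_{m_2}$ and $W_{m_3}$. By
Lemma~\ref{lem:quotients},
\begin{equation}\label{eqn:meetings}
a_{m_j}=b_{m_j}\neq\infty\qquad(j=1,2,3).
\end{equation}
Let $q:=a_{m_3}=b_{m_3}$. Since $m_3-m_1\geq2$, Lemma~\ref{lem:algebraic}
shows that $K:=\Qb(x_0,q)$ is a finite extension of $\Qb(x_0)$.
By~\eqref{eqn:derivative},
\[
\frac{J_{m_3}'(x_0)}{J_{m_3}(x_0)}=\frac{m_3}{x_0}+q\in K .
\]
If $x_0$ were algebraic, this number would be algebraic too, contrary to
Theorem~\ref{thm:siegel}. Hence $x_0$ is transcendental.

Choose any transcendental number $y\in(0,1)$. There is a field embedding
$\Qb(x_0)\to\Cb$ sending $x_0$ to $y$. As $K$ is finite over $\Qb(x_0)$, it
extends to an embedding $\sigma\colon K\to\Cb$. Set $\sigma(\infty):=\infty$.
Starting from $q$ and applying~\eqref{eqn:rec}, we see that
$a_k,b_k\in K\cup\{\infty\}$ for $k=m_3,m_3-1,\ldots,m_1$. We may therefore
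define
\[
\alpha_k:=\sigma(a_k),\qquad \beta_k:=\sigma(b_k),\qquad
\gamma_k:=\sigma(c_k)=\frac{2k}{y}.
\]
Applying $\sigma$ to~\eqref{eqn:rec} gives the recursions of
Lemma~\ref{lem:separation}, and $\gamma_k>2$ for $k\geq m_1+1\geq1$. Applying
$\sigma$ to~\eqref{eqn:meetings} gives $\alpha_{m_j}=\beta_{m_j}\neq\infty$ for
$j=1,2,3$. This contradicts Lemma~\ref{lem:separation}, and proves the first
assertion.

For a given eigenvalue, then, at most two degrees $l$ occur
in~\eqref{eqn:basis}. Collecting the terms of each degree gives the second
assertion.
\end{proof}

\end{document}
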